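\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Pull-In Voltage of a Free Boundary MEMS Model]{The Pull-In Voltage of a Free Boundary Problem for an Electrostatically Actuated Membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary free boundary problem for an electrostatically actuated membrane is shown to have a sharp pull-in voltage for every aspect ratio. There are at least two stationary states below this voltage, at least one at it, and none above it. The proof combines estimates drawn from the shape derivative of the electrostatic energy with a monotonicity property of the electrostatic force, in which two deflections are compared at points of equal slope. As the voltage tends to zero, all states but the maximal one converge to a V-shaped touchdown profile.
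\end{abstract}

\maketitle

\section{Introduction}

We study the stationary states of a microelectromechanical system (MEMS) in which an elastic membrane, fixed at its ends, is attracted to a rigid ground plate by a voltage difference. In dimensionless variables the ground plate is $I\times\{-1\}$ with $I:=(-1,1)$, and the membrane is the graph of a function $u:\bar I\to(-1,\infty)$. In the gap
\[
G(u):=\{(x,z)\in I\times\R\,:\,-1<z<u(x)\}
\]
the electrostatic potential $\psi$ solves
\begin{subequations}\label{P}
\begin{equation}
\ve^2\partial_x^2\psi+\partial_z^2\psi=0\ \text{ in } G(u)\,,\qquad \psi=\frac{1+z}{1+u(x)}\ \text{ on }\partial G(u)\,,
\end{equation}
where $\ve>0$ is the aspect ratio of the device. Tension balances the electrostatic force when
\begin{equation}\label{Pb}
\partial_x^2u=\lambda\big(\ve^2|\partial_x\psi|^2+|\partial_z\psi|^2\big)(x,u(x))\ \text{ in } I\,,\qquad u(\pm1)=0\,.
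\end{equation}
\end{subequations}
The parameter $\lambda>0$ is proportional to the square of the applied voltage, and we simply call it the voltage. We fix $q\in(2,\infty)$. A \emph{stationary state} is a function $u\in W_q^2(I)$ with $\min u>-1$ which solves \eqref{P}. Such a function turns out to lie in $C^2(\bar I)$, so the choice of $q$ plays no role.

The main feature of these devices is the pull-in instability: equilibria are expected to exist up to a critical voltage and not beyond it. For $\ve=0$, problem \eqref{P} reduces to $\partial_x^2u=\lambda(1+u)^{-2}$, and the existence of such a threshold is classical \cite{EGG,Pe}. For $\ve>0$ the following is known.

\begin{theorem}{\bf\cite{LW13,ELW14}}\label{T0}
Let $\ve>0$. There are $0<\lambda_1\le\lambda_2<\infty$ such that \eqref{P} has a stationary state for $\lambda<\lambda_1$ and none for $\lambda>\lambda_2$.
\end{theorem}

To the best of our knowledge it has remained open whether one can take $\lambda_1=\lambda_2$, that is, whether the free boundary model has a pull-in voltage at all; see \cite[Section~4.1]{LW17} for a survey of the stationary problem. Escher, Lauren\c{c}ot, and Walker \cite{ELW14} also expect a second state for small $\lambda$, and recall that for $\ve=0$ it approaches $|x|-1$ as $\lambda\to0$. The closest multiplicity result \cite{LW16} concerns a fourth-order variant of \eqref{P} and gives two states for some values of $\lambda$. Our main result answers these questions for every aspect ratio.

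\begin{theorem}\label{T1}
Let $\ve>0$. There is $\lambda_*=\lambda_*(\ve)\in(0,\pi^2/2]$ with the following properties.
\begin{itemize}
\item[(a)] There is no stationary state for $\lambda>\lambda_*$.
\item[(b)] For each $\lambda\in(0,\lambda_*]$ there is an even stationary state $U_\lambda$ which is maximal: if $u$ is any stationary state at a voltage $\lambda'\ge\lambda$, then $U_\lambda\ge u$, and $U_\lambda>u$ in $I$ when $\lambda'>\lambda$.
\item[(c)] For each $\lambda\in(0,\lambda_*)$ there is a second even stationary state.
\item[(d)] $U_\lambda\to0$ in $C^2(\bar I)$ as $\lambda\to0$. If $\lambda_n\to0$ and $u_n\ne U_{\lambda_n}$ is a stationary state at voltage $\lambda_n$, then $u_n\to|x|-1$ uniformly in $\bar I$. Moreover, $\lambda_n/C\le 1+\min u_n\le C\lambda_n$ for large $n$, with $C$ depending only on $\ve$.
\end{itemize}
\end{theorem}

For $\ve=0$ the threshold comes from sub- and supersolutions, because the force decreases when $u$ increases. This is false for $\ve>0$. If two convex deflections $u_1\ge u_2$ touch at an interior point, the maximum principle shows that the force there is larger for $u_1$. There is a second difficulty: the slope at $x=\pm1$ could a priori blow up along a family of states.

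Our starting point is the work of Lauren\c{c}ot and Walker \cite{LW22} on a transmission model. They differentiate the electrostatic energy along vertical deformations and convert the resulting volume integral into a boundary force. From the sign of this force they obtain a priori bounds and the monotonicity of the energy. In Section~\ref{S2} we carry out the same conversion for deformations localized in height. It shows that a shallow layer near the ends of the membrane carries only a small part of the force, and this leads to a bound on the slope.

In Section~\ref{S3} we prove monotonicity for the force itself, with respect to a different order. Stationary states are convex, and we compare their second derivatives at points of equal \emph{slope}. For this order the force is monotone in the right direction. The argument joins Blaschke's rolling theorem \cite{Bl} with the comparison of harmonic functions at a point of contact, familiar from the work of Lavrentiev and Serrin on cavity flows \cite{Se}. Theorem~\ref{T1} then follows in Section~\ref{S4} by a degree argument in the spirit of \cite{LS,Am}.

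\begin{remark}
We do not prove that there are exactly two states below $\lambda_*$, or exactly one at $\lambda_*$. The method needs convex deflections and does not cover the fourth-order model. It does give a threshold for the model with curvature from \cite{ELW15}, see Remark~\ref{Rc}.
\end{remark}

\section{Shape Derivative and A Priori Estimates}\label{S2}

We first remove $\ve$ from the equations. Set $L:=1/\ve$, $D:=(-L,L)$, $\mu:=\ve^2\lambda$, and $h(x):=1+u(\ve x)$. Let
\[
\mathcal S:=\{h\in W_q^2(D)\,:\,h(\pm L)=1\,,\ \min h>0\}\,,
\]
and let $\mathcal K$ consist of the convex functions in $\mathcal S$. For $h\in\mathcal S$, let $\psi_h$ be the harmonic function in
\[
\Omega(h):=\{(x,z)\in D\times\R\,:\,0<z<h(x)\}
\]
which equals $1$ on the \emph{top} $\{z=h(x)\}$ and equals $z$ on the \emph{bottom} $\{z=0\}$ and on the \emph{walls} $\{x=\pm L\}$. With $g(h)(x):=|\nabla\psi_h(x,h(x))|^2$, problem \eqref{P} becomes
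\begin{equation}\label{E}
h''=\mu\,g(h)\quad\text{in } D\,.
\end{equation}
A pair $(\mu,h)\in[0,\infty)\times\mathcal S$ satisfying \eqref{E} is called a \emph{solution}. For any solution we have $h\in\mathcal K$, and thus $h\le1$. The only solution with $\mu=0$ is $(0,1)$. This section is devoted to the following result.

\begin{theorem}\label{T2}
Every solution satisfies $h\in C^2(\bar D)$, $h''\ge\mu$, and $\mu\le\pi^2/(2L^2)$. Given $\delta,P,\mu_1>0$, the following sets are compact in $\R\times C^2(\bar D)$:
\begin{itemize}
\item[(a)] the set of solutions with $h\ge\delta$ and $|h'|\le P$;
\item[(b)] the set of solutions with $\mu\ge\mu_1$.
\end{itemize}
\end{theorem}

The proof is given at the end of the section. We use one result on \eqref{P} from the literature, stated here in the rescaled variables. For $\kappa\in(0,1)$ put
\[
\mathcal S(\kappa):=\{h\in\mathcal S\,:\,\|h-1\|_{W_q^2(D)}<1/\kappa\,,\ \min h>\kappa\}\,.
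\]

\begin{proposition}{\bf\cite[Proposition~2.1]{ELW14}}\label{PELW}
If $h\in\mathcal S$, then $\psi_h\in H^2(\Omega(h))$. For $\kappa\in(0,1)$ and $s\in[0,1/2)$, the map $g:\mathcal S(\kappa)\to H^s(D)$ is bounded and Lipschitz continuous.
\end{proposition}

Taking $s>1/2-1/q$, we see that $g:\mathcal S(\kappa)\to L_q(D)$ is Lipschitz continuous with relatively compact range. Also, $\psi_h$ is continuous on $\overline{\Omega(h)}$. Since $h\in C^{1,1/2}(\bar D)$, it is $C^1$ up to the boundary away from the four corners.

We begin with bounds that come from the tangent lines of $h$. The elementary inequalities \eqref{b1} and $g(h)\ge1+(h')^2$ go back to \cite{LW13,ELW14}.

\begin{lemma}\label{L1}
Let $h\in\mathcal K$. Then
\begin{align}
&z\le\psi_h(x,z)\le\min\{1,\,z+1-h(x)\}\quad\text{in }\Omega(h)\,,\label{b1}\\
&0\le\mp\partial_x\psi_h(\pm L,z)\le|h'(\pm L)|\quad\text{for } z\in(0,1)\,.\label{b2}
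\end{align}
There is $c_1>0$, depending only on $L$, such that
\begin{equation}\label{b3}
g(h)(x)\ge\max\Big\{1+h'(x)^2\,,\ \frac{4}{\pi^2h(x)^2}\,,\ c_1\frac{(1-h(x))^2}{(L-|x|)^2}\Big\}\,,\qquad x\in D\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi=\psi_h$. The maximum principle gives $z\le\psi\le1$. Fix $x_0\in D$, and let $\ell$ be the tangent line of $h$ at $x_0$. Put $Q:=(x_0,h(x_0))$, $p:=h'(x_0)$, and $\theta:=\arctan p$. Since $\ell\le h\le1$, the harmonic function $z+1-\ell(x)$ dominates $\psi$ on $\partial\Omega(h)$, hence in $\Omega(h)$. Evaluating at $x=x_0$ gives \eqref{b1}, and \eqref{b2} follows. Comparing normal derivatives at $Q$ gives $|\nabla\psi(Q)|^2\ge1+p^2$.

Let $T:=\{(x,z)\in D\times\R:0<z<\ell(x)\}\subset\Omega(h)$. Suppose that $B\ge0$ is bounded and harmonic in $T$, and continuous on $\bar T$ except possibly at one corner. Suppose also that $B=0$ on the graph of $\ell$, $B\le1$ on the bottom, and $B\le1-z$ on the walls. Then $B\le1-\psi$ in $T$, with equality at $Q$, so that
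\begin{equation}\label{bar}
|\nabla\psi(Q)|\ge|\nabla B(Q)|\,.
\end{equation}

If $p=0$, we take $B=1-z/h(x_0)$. If $p\neq0$, let $a$ be the zero of $\ell$ and take
\[
B(x,z)=1-\frac1{|\theta|}\arctan\frac{z}{|x-a|}\,.
\]
On a wall of $T$, the function $1-B$ is concave in $z$ and goes from $0$ to $1$ on $[0,\ell(\pm L)]$. Hence $1-B\ge z/\ell(\pm L)\ge z$ there. Now \eqref{bar} gives $|\nabla\psi(Q)|\ge|\sin\theta|/(|\theta|h(x_0))\ge2/(\pi h(x_0))$.

For the last bound we may assume $x_0\ge0$, and we put $d:=L-x_0$. From $\ell(-L)\le1$ we get $p\ge-1/L$. Therefore
\[
b:=1-\ell(L)=1-h(x_0)-pd\in[0,2]\,.
\]
For $X\in T$, let $\alpha(X)$ be the angle at $A:=(L,\ell(L))$ between $Q-A$ and $X-A$. Then $0\le\alpha\le\omega$, where $\omega:=\pi/2-\theta\le\pi/2+\arctan(1/L)<\pi$. Take
\[
B:=\nu\, b\,\alpha/\omega\,,\qquad \nu:=\min\{1/2,L\}\,.
\]
Clearly $B\le\min\{1,b\}$. On the right wall of $T$ we have $1-z\ge b$, and the same holds on the left wall if $p\ge0$. If $p<0$, then $\omega\ge\pi/2$ and $\alpha(-L,z)\le(\ell(-L)-z)/(2L)$, so that again $B\le1-z$ on the left wall. As $|Q-A|=d/\sin\omega$, inequality \eqref{bar} gives $|\nabla\psi(Q)|\ge\nu b\sin\omega/(\omega d)$. Finally,
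\[
\frac{1-h(x_0)}{d}=\frac bd+p\le C(L)\,|\nabla\psi(Q)|\,.\qedhere
\]
\end{proof}

The next lemma bounds the force from above. We write $[\,\cdot\,]$ for the H\"older seminor of order $1/2$ on $\bar D$.

\begin{lemma}\label{L2}
Let $h\in\mathcal K$ with $h\ge\delta>0$ and $|h'|\le P$.
\begin{itemize}
\item[(a)] There are $\gamma\in(1/2,1)$ and $C>0$, depending only on $L,\delta,P$, such that $g(h)\le C(1+[h'])^{4-4\gamma}$ in $D$.
\item[(b)] If also $h''\le M$, then $g(h)\in C(\bar D)$, with a modulus of continuity depending only on $L,\delta,P,M$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Omega:=\Omega(h)$, $w:=1-\psi_h$, and $\rho_0:=\delta(1+[h'])^{-2}$. Let $Q=(x_0,h(x_0))$ with $x_0\in D$, and put $d:=L-|x_0|$. Let $0<\rho\le\min\{\rho_0,d\}$. If $\chi\in H^1(\Omega)$ vanishes on the top and $\Delta\chi$ is bounded, the boundary Schauder estimate \cite[Corollary~8.36]{GT}, rescaled to $B_\rho(Q)$, gives
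\begin{equation}\label{Sch}
|\nabla\chi(Q)|\le C(P)\sup_{\Omega\cap B_\rho(Q)}\big(\rho^{-1}|\chi|+\rho|\Delta\chi|\big)\,.
\end{equation}
It also gives the corresponding $C^{1/2}$-bound for $\nabla\chi$ in $\Omega\cap B_{\rho/2}(Q)$.

(a) Let $(r,\phi)$ be polar coordinates at $Q$, with $\phi$ measured from the downward vertical. In $\Omega$ we have $|\phi|\le\phi_0:=\pi/2+\arctan P<\pi$. Fix $\gamma\in(1/2,\pi/(2\phi_0))$. On the top $w=0$, on the bottom $w=1\le r/\delta$, and on the walls $w=1-z\le(1+P)r$. Hence $w\le Cr^\gamma\cos(\gamma\phi)$ on $\partial\Omega$, and so in $\Omega$. If $d\ge\rho_0$, then \eqref{Sch} with $\rho=\rho_0$ gives $|\nabla w(Q)|\le C\rho_0^{\gamma-1}$. If $d<\rho_0$, we take $\rho=d$. By \eqref{b1}, $w\le1-z\le(1+P)d$ in $\Omega\cap B_d(Q)$, so $|\nabla w(Q)|\le C$.

(b) The H\"older estimate for $\nabla w$ settles the claim on compact subsets of $D$. Near $x=L$ we consider $\chi:=\psi_h-(z+1-h(x))\le0$. It satisfies $\Delta\chi=h''\le M$, vanishes on the top and on the walls, and $\chi\ge-P(L-x)$ on the bottom. The function $B:=((L-x)(1-z))^{3/4}$ satisfies
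\[
-\Delta B=\tfrac3{16}B\big((L-x)^{-2}+(1-z)^{-2}\big)\ge\tfrac38(2L)^{-1/4}\quad\text{in }\Omega\,.
\]
The maximum principle thus gives $|\chi|\le CB$. For $x_0\ge0$ and $d\le\rho_0$, it follows that $|\chi|\le Cd^{3/2}$ in $\Omega\cap B_d(Q)$. Then \eqref{Sch} gives $|\nabla\chi(Q)|\le Cd^{1/2}$, that is,
\[
|g(h)(x_0)-1-h'(x_0)^2|\le C(L-x_0)^{1/2}\,.
\]
The end $x=-L$ is treated in the same way, and (b) follows.
\end{proof}

We now turn to the electrostatic energy $-\frac12\int_{\Omega(h)}|\nabla\psi_h|^2$. The first identity below equates the boundary and volume forms of its derivative along the vertical field $(0,\vartheta(z))$, as in the proof of \cite[Proposition~2.4]{LW22}. Extra terms appear because this field need not vanish on the walls or on the bottom. Both identities are of Rellich type, and a global identity of this kind was used for a plate model in \cite{LW18}.

\begin{proposition}\label{PR}
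Let $h\in\mathcal K$, $\psi=\psi_h$, and $\vartheta\in C^1([0,1])$. Then
\begin{equation}\label{R1}
\begin{split}
\int_Dg(h)\,\vartheta(h)\,\rd x={}&\vartheta(0)\int_D|\partial_z\psi(x,0)|^2\,\rd x+2\sum_\pm\int_0^1\vartheta(z)\,|\partial_x\psi(\pm L,z)|\,\rd z\\
&+\int_{\Omega(h)}\vartheta'(z)\big(|\partial_z\psi|^2-|\partial_x\psi|^2\big)\,\rd(x,z)
\end{split}
\end{equation}
and
\begin{equation}\label{R2}
\int_Dg(h)\,h'\,\rd x=\int_0^1\big(|\partial_x\psi(L,z)|^2-|\partial_x\psi(-L,z)|^2\big)\,\rd z\,.
\end{equation}
\end{proposition}

\begin{proof}
Since $\psi\in H^2(\Omega(h))$ is harmonic, the fields
\[
V:=\big(2\partial_x\psi\,\partial_z\psi\,,\,|\partial_z\psi|^2-|\partial_x\psi|^2\big)\,,\qquad W:=\big(|\partial_x\psi|^2-|\partial_z\psi|^2\,,\,2\partial_x\psi\,\partial_z\psi\big)
\]
belong to $W_1^1(\Omega(h))$ and are divergence free. On the top, $\partial_x\psi=-h'\partial_z\psi$. This gives $V\cdot(-h',1)=g(h)$ and $W\cdot(-h',1)=-h'g(h)$ there. On the bottom $\partial_x\psi=0$. On the walls $\partial_z\psi=1$, and the sign of $\partial_x\psi$ is given by \eqref{b2}. The divergence theorem for $\vartheta V$ and $W$ yields \eqref{R1} and \eqref{R2}.
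\end{proof}

\begin{corollary}\label{CR}
Let $h\in\mathcal K$ with $|h'|\le P$. For $Y\in(0,1]$, set $\zeta(z):=\big(1-(1-z)/Y\big)_+$. Then
\[
\int_Dg(h)\,\zeta(h)^3\,\rd x\le2PY+8L\,.
\]
\end{corollary}

\begin{proof}
Let $w:=1-\psi_h$, so that $0\le w\le1-z$. We multiply $\Delta w=0$ by $\zeta^2w$, which vanishes on the top and on the bottom. Young's inequality and \eqref{b2} give
\begin{align*}
\frac12\int_{\Omega(h)}\zeta^2|\nabla w|^2\,\rd(x,z)&\le2P\int_0^1\zeta^2(1-z)\,\rd z+2\int_{\Omega(h)}|\zeta'|^2w^2\,\rd(x,z)\\
&\le\frac{PY^2}6+\frac{4LY}3\,.
\end{align*}
Now take $\vartheta=\zeta^3$ in \eqref{R1}, so that $\vartheta(0)=0$ and $\vartheta'=3\zeta^2/Y$. The wall terms are at most $4P\int_0^1\zeta^3\,\rd z=PY$, and the volume term is at most $PY+8L$.
\end{proof}

The last ingredient is a lower bound on the gap. By \eqref{b3}, a solution with $\mu>0$ is strictly convex and thus has a unique minimum point.

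\begin{lemma}\label{L3}
Let $(\mu,h)$ be a solution with $\mu>0$. Let $x_*$ be the minimum point of $h$, and put $\delta:=h(x_*)$ and $m:=\pi^{-1}\sqrt{2\mu/\delta}$. Then $h(x)\ge m|x-x_*|$ in $\bar D$. In particular, $m\le1/L$, that is, $\delta\ge2\mu L^2/\pi^2$.
\end{lemma}

\begin{proof}
By \eqref{b3}, $h''\ge4\mu/(\pi^2h^2)$. Multiplying by $h'$ and integrating from $x_*$ gives $(h')^2\ge4m^2(h-\delta)/h$. Hence
\[
2m|x-x_*|\le\int_\delta^{h(x)}\sqrt{\frac t{t-\delta}}\,\rd t\le2h(x)\,.
\]
One endpoint of $D$ is at distance at least $L$ from $x_*$, and so $mL\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The bounds $h''\ge\mu$ and $\mu\le\pi^2/(2L^2)$ follow from \eqref{b3} and Lemma~\ref{L3}. By Lemma~\ref{L2}(a), $M:=\|h''\|_\infty$ is finite. Then $h\in C^2(\bar D)$ by Lemma~\ref{L2}(b).

(a) We have $[h']\le(2PM)^{1/2}$, so Lemma~\ref{L2}(a) gives $M\le C(1+M)^{2-2\gamma}$. Since $2-2\gamma<1$, this bounds $M$ in terms of $L,\delta,P$. By Lemma~\ref{L2}(b), the functions $h''$ are then equicontinuous. The set is therefore relatively compact, and it is closed by Proposition~\ref{PELW}.

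(b) By Lemma~\ref{L3} and part (a), it suffices to bound $P:=\|h'\|_\infty$. After a reflection, $P=h'(L)$. As $\mu$ is bounded, we may assume $P>\max\{256\mu L,1/L\}$. Let $Y:=\min\{1,1/(64\mu)\}$ and $E:=\{x\in\bar D:1-h(x)\le Y/2\}$. On $E$ we have $\zeta(h)\ge1/2$, so Corollary~\ref{CR} gives
\[
\int_Eh''\,\rd x\le\mu(16PY+64L)\le\frac P2\,.
\]
Hence $h'\ge P/2$ on the component $[x_1,L]$ of $E$ which contains $L$. Since $h'(-L)<0$, we have $x_1>-L$, and thus $1-h(x_1)=Y/2$. It follows that $L-x_1\le Y/P\le1/P<L$.

The function $1-h$ is concave and vanishes at $-L$, so $1-h\ge Y/4$ on $[0,x_1]$. The last bound in \eqref{b3} now gives
\[
2\ge2-2h(0)=\int_D(L-|x|)\,h''\,\rd x\ge\frac{c_1\mu Y^2}{16}\int_0^{x_1}\frac{\rd x}{L-x}\ge\frac{c_1\mu Y^2}{16}\log(LP)\,.
\]
Since $\mu Y^2$ is bounded below for $\mu\in[\mu_1,\pi^2/(2L^2)]$, this bounds $P$.
\end{proof}

\section{Monotonicity of the Electrostatic Force}\label{S3}

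Let $h,k\in\mathcal K\cap C^2(\bar D)$ with $k''>0$ on $\bar D$. We write $h\succeq k$ if
\begin{equation}\label{ord}
h'(\bar D)\subset k'(\bar D)\qquad\text{and}\qquad h''(x)\le k''(y)\ \text{ whenever }\ h'(x)=k'(y)\,.
\end{equation}
Equivalently, the second condition reads $h''\le\Gamma_k(h')$, where $\Gamma_k:=k''\circ(k')^{-1}$ is continuous on $k'(\bar D)$. For fixed $k$, the relation is therefore preserved under $C^2$-limits of $h$. Note that $1\succeq k$. The aim of this section is to show that the force respects this order.

\begin{theorem}\label{T3}
Let $h,k\in\mathcal K\cap C^2(\bar D)$ have positive second derivatives on $\bar D$, and assume $h\succeq k$. Then
\[
g(h)(x_0)\le g(k)(y_0)\quad\text{for all }x_0,y_0\in\bar D\text{ with }h'(x_0)=k'(y_0)\,.
\]
\end{theorem}

We need the following form of Blaschke's rolling theorem.

\begin{lemma}\label{L4}
Let $h\succeq k$, and let $x_0,y_0\in\bar D$ satisfy $h'(x_0)=k'(y_0)$. Put $s:=x_0-y_0$ and $d:=h(x_0)-k(y_0)$. Then
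\begin{equation}\label{roll}
h(x)\le k(x-s)+d\,,\qquad x\in\bar D\cap(s+\bar D)\,.
\end{equation}
If $h''<\Gamma_k(h')$ on $\bar D$, then \eqref{roll} is strict for $x\ne x_0$. Moreover, $h\ge k$ in $\bar D$.
\end{lemma}

\begin{proof}
The function $y:=(k')^{-1}\circ h'$ satisfies $y(x_0)=y_0$ and $y'=h''/\Gamma_k(h')\le1$. For $x>x_0$ this gives $y(x)\le x-s$, and so $h'(x)\le k'(x-s)$. For $x<x_0$ the inequalities are reversed. Integrating from $x_0$ gives \eqref{roll} and its strict version.

If $k-h$ had a positive maximum at some $x_0\in D$, we could take $y_0=x_0$. Then $s=0$ and $d<0$, and \eqref{roll} would fail at $x=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Lemma~\ref{L2}(b), $g(h)$ and $g(k)$ are continuous on $\bar D$, so we may assume $x_0\in D$. Then $h'(x_0)$ is an interior point of $k'(\bar D)$, and so $y_0\in D$. Let $s$ and $d$ be as in Lemma~\ref{L4}. After reflecting both functions, we may assume $s\ge0$. Taking $x=L$ in \eqref{roll} gives
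\begin{equation}\label{dd}
d\ge1-k(L-s)\ge0\,.
\end{equation}
We compare $\psi_h$ with the translate $\tilde\psi(x,z):=\psi_k(x-s,z-d)$. By \eqref{roll}, both are harmonic in
\[
\mathcal O:=\{(x,z)\,:\,s-L<x<L\,,\ d<z<h(x)\}\,.
\]
Each point of $\partial\mathcal O$ is of one of four kinds.
\begin{itemize}
\item If $z=h(x)$, then $\tilde\psi\le1=\psi_h$.
\item If $z=d$, then $\tilde\psi=0\le\psi_h$.
\item If $x=s-L$, then $\tilde\psi=z-d\le z\le\psi_h$, by \eqref{dd} and \eqref{b1}.
\item If $x=L$, then \eqref{b1} for $k$ and \eqref{dd} give
\[
\tilde\psi\le z-d+1-k(L-s)\le z=\psi_h\,.
\]
\end{itemize}
Hence $\tilde\psi\le\psi_h$ in $\mathcal O$.

Let $Q:=(x_0,h(x_0))$. Since $s-L<x_0<L$ and $h(x_0)>d$, the sets $\mathcal O$ and $\Omega(h)$ coincide near $Q$. The graphs of $h$ and $k(\cdot-s)+d$ are tangent at $Q$, and $\psi_h(Q)=\tilde\psi(Q)=1$. Thus both gradients at $Q$ are non-negative multiples of the outer normal $\mathbf n$. The comparison gives $\partial_{\mathbf n}\psi_h(Q)\le\partial_{\mathbf n}\tilde\psi(Q)$, which is the claim.
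\end{proof}

For two solutions with different voltages, the order improves itself.

\begin{corollary}\label{C3}
Let $(\mu,h)$ and $(\mu_0,k)$ be solutions with $0\le\mu<\mu_0$ and $h\succeq k$. Then $h>k$ in $D$. Moreover, $\tilde h\succeq k$ for every $\tilde h\in\mathcal K\cap C^2(\bar D)$ sufficiently close to $h$ in $C^2(\bar D)$.
\end{corollary}

\begin{proof}
We claim that $h''<\Gamma_k(h')$ on $\bar D$. This is clear if $\mu=0$. If $\mu>0$ and $h'(x)=k'(y)$, Theorem~\ref{T3} gives
\[
h''(x)=\mu\,g(h)(x)\le\mu\,g(k)(y)=\frac\mu{\mu_0}\,k''(y)<k''(y)\,.
\]
Suppose that $h(x_0)=k(x_0)$ and $h'(x_0)=k'(x_0)$ for some $x_0\in\bar D$. The strict form of \eqref{roll}, with $s=d=0$, then gives $h<k$ on $\bar D\setminus\{x_0\}$, which contradicts $h\ge k$. So there is no such point. This shows that $h>k$ in $D$ and that
\[
k'(-L)<h'(-L)\le h'(L)<k'(L)\,.
\]
Both conditions in \eqref{ord} therefore hold strictly, and they persist under small $C^2$-perturbations of $h$.
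\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S4}

Let $\mathcal Z$ be the set of solutions $(\mu,h)$ with $h$ even. By Theorem~\ref{T2}(a), the topologies of $\R\times W_q^2(D)$ and $\R\times C^2(\bar D)$ agree on $\mathcal Z$. The following is the continuation principle of Leray and Schauder \cite{LS} in the form we need.

\begin{lemma}\label{L5}
No compact and relatively open subset of $\mathcal Z$ contains $(0,1)$.
\end{lemma}

\begin{proof}
Let $X$ be the space of even functions in $W_q^2(D)$ which vanish at $\pm L$. For $v\in X$ with $\min v>-1$, define $N(v)\in X$ by $N(v)''=g(1+v)$. By Proposition~\ref{PELW}, $N$ is continuous and compact on $\{v\in X:1+v\in\mathcal S(\kappa)\}$ for each $\kappa$. We identify $\mathcal Z$ with the set of pairs $(\mu,v)$ such that $v=\mu N(v)$.

Suppose that $\mathcal Z_0\ni(0,1)$ is compact and relatively open. Then $\mathcal Z_0$ has a bounded open neighborhood $\mathcal V$ in $[0,\infty)\times X$ such that $\bar{\mathcal V}\cap\mathcal Z=\mathcal Z_0$ and $1+v$ stays in one set $\mathcal S(\kappa)$ on $\bar{\mathcal V}$. The degree of $\mathrm{id}-\mu N$ on the slice $\{v:(\mu,v)\in\mathcal V\}$ is independent of $\mu$. It equals $1$ for $\mu=0$ and $0$ for large $\mu$, a contradiction.
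\end{proof}

\begin{proposition}\label{PM}
Let $\mu>0$, and assume that there is a solution $(\mu_0,k)$ with $\mu_0\ge\mu$. Then there is $(\mu,h_\mu)\in\mathcal Z$ such that $h_\mu\succeq k$ for every solution $(\mu_0,k)$ with $\mu_0\ge\mu$, even or not.
\end{proposition}

\begin{proof}
Take finitely many solutions $(\mu_j,k_j)$ with $\mu_j\ge\mu$, and set
\[
\mathcal A:=\{(\mu',h)\in\mathcal Z\,:\,\mu'\le\mu\ \text{ and }\ h\succeq k_j\text{ for all }j\}\,.
\]
This set contains $(0,1)$. Its elements satisfy $h\ge k_1$ and $|h'|\le\|k_1'\|_\infty$, so it is compact by Theorem~\ref{T2}(a). By Corollary~\ref{C3}, the set $\mathcal A\cap\{\mu'<\mu\}$ is relatively open in $\mathcal Z$. Lemma~\ref{L5} thus forces $\mathcal A$ to contain a point with $\mu'=\mu$.

Consequently, the compact sets $\{h:(\mu,h)\in\mathcal Z,\ h\succeq k\}$, indexed by the solutions $(\mu_0,k)$ with $\mu_0\ge\mu$, have the finite intersection property. We take $h_\mu$ in their intersection.
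\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(a)--(c)]
Let $\mu_*$ be the supremum of all $\mu$ for which a solution exists. It is positive by Lemma~\ref{L5}. By Theorem~\ref{T2}, it is at most $\pi^2/(2L^2)$ and is attained. Set $\lambda_*:=L^2\mu_*$. Then (a) holds. For $\mu\in(0,\mu_*]$ and $\lambda=L^2\mu$, put $U_\lambda(x):=h_\mu(Lx)-1$. Statement (b) follows from Proposition~\ref{PM}, Lemma~\ref{L4}, and Corollary~\ref{C3}.

To prove (c), let $0<\mu<\mu_*$ and suppose that $h_\mu$ is the only even solution for this $\mu$. Consider
\[
\mathcal Z_0:=\{(\mu',h)\in\mathcal Z:\mu'\ge\mu\}\cup\{(\mu',h)\in\mathcal Z:\mu'\le\mu\,,\ h\succeq h_{\mu_*}\}\,.
\]
This set contains $(0,1)$, and it is compact by both parts of Theorem~\ref{T2}. Since $h_\mu\succeq h_{\mu_*}$, it can also be written as
\[
\mathcal Z_0=\{(\mu',h)\in\mathcal Z:\mu'>\mu\}\cup\{(\mu',h)\in\mathcal Z:\mu'<\mu_*\,,\ h\succeq h_{\mu_*}\}\,.
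\]
By Corollary~\ref{C3}, it is relatively open in $\mathcal Z$. This contradicts Lemma~\ref{L5}.
\end{proof}

The slope bound in Theorem~\ref{T2}(b) degenerates as $\mu\to0$. For part (d) we need a uniform one.

\begin{lemma}\label{L6}
Let $(\mu,h)$ be a solution with $0<\mu\le1/4$, and let $m$ be as in Lemma~\ref{L3}. Then $\|h'\|_\infty\le c_2m\le c_2/L$, where $c_2$ depends only on $L$.
\end{lemma}

\begin{proof}
Let $\psi=\psi_h$ and $S:=|h'(-L)|+|h'(L)|=\mu\int_Dg(h)\,\rd x$. By \eqref{R1} with $\vartheta=1$ and \eqref{b2}, we have $S\le\mu\int_D|\partial_z\psi(x,0)|^2\,\rd x+2\mu S$. Hence
\begin{equation}\label{S}
\|h'\|_\infty\le S\le2\mu\int_D|\partial_z\psi(x,0)|^2\,\rd x\,.
\end{equation}
Let $\delta$ and $x_*$ be as in Lemma~\ref{L3}, so that $2h(x)\ge\delta+m|x-x_*|$ and $m\le1/L$. For $x\in D$, put
\[
r(x):=\frac{L}{2L+3}\big(\delta+m|x-x_*|\big)\le L\,.
\]
Then $h(x')\ge r(x)$ whenever $x'\in D$ and $|x'-x|<r(x)$. The function $\psi-z$ takes values in $[0,1]$ and vanishes on the bottom and on the walls. By odd reflections it extends to a harmonic function bounded by $1$ in the disc of radius $r(x)$ around $(x,0)$. Thus $|\partial_z\psi(x,0)|\le C/r(x)$. Inserting this in \eqref{S} gives $\|h'\|_\infty\le C\mu/(m\delta)=C\pi^2m/2$.
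\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(d)]
Since $h_\mu\succeq h_{\mu_*}$, the functions $h_\mu$ lie in a compact subset of $C^2(\bar D)$ and are bounded below by $h_{\mu_*}$. Any limit point as $\mu\to0$ is a solution with $\mu=0$. Therefore $h_\mu\to1$ in $C^2(\bar D)$.

Now let $(\mu_n,k_n)$ be solutions with $0<\mu_n\to0$ and $k_n\ne h_{\mu_n}$. Denote by $x_n,\delta_n,m_n$ the quantities of Lemma~\ref{L3}. By Lemma~\ref{L6}, $P_n:=\|k_n'\|_\infty$ is bounded.

We first show that $\delta_n\to0$. Otherwise, by Theorem~\ref{T2}(a), both $k_n$ and $h_{\mu_n}$ stay in one set $\mathcal S(\kappa)$ along a subsequence. But $g$ is Lipschitz continuous on $\mathcal S(\kappa)$, so \eqref{E} has at most one solution there when $\mu$ is small. This is a contradiction.

One endpoint of $D$ is within distance $L$ of $x_n$, so $P_n\ge(1-\delta_n)/L$. By Lemmas~\ref{L3} and~\ref{L6},
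\[
\frac{1-\delta_n}{c_2L}\le m_n\le\frac1L
\]
for large $n$. Since $m_n^2=2\mu_n/(\pi^2\delta_n)$, this is the asserted two-sided bound on $\delta_n$.

Along a subsequence, $x_n\to x_\infty$ and $k_n\to k$ uniformly. The limit satisfies $k(\pm L)=1$, $k(x_\infty)=0$, and $k(x)\ge|x-x_\infty|/(c_2L)$. In particular, $x_\infty\in D$. Corollary~\ref{CR} with $Y=1$ gives
\[
\int_Dk_n^3\,k_n''\,\rd x\le\mu_n(2P_n+8L)\longrightarrow0\,.
\]
So $k_n''\to0$ in $L_1$ outside any neighborhood of $x_\infty$. It follows that $k$ is affine on each side of $x_\infty$, and that $k_n'(\pm L)\to\pm1/(L\mp x_\infty)$. Finally, \eqref{E}, \eqref{R2}, and \eqref{b2} give
\[
\big|k_n'(L)^2-k_n'(-L)^2\big|=2\mu_n\Big|\int_Dg(k_n)\,k_n'\,\rd x\Big|\le2\mu_nP_n^2\longrightarrow0\,.
\]
Hence $x_\infty=0$ and $k(x)=|x|/L$. This limit does not depend on the subsequence, and in the original variables it is $|x|-1$.
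\end{proof}

\begin{remark}\label{Rc}
For the model with curvature from \cite{ELW15}, equation \eqref{E} is replaced by $h''=\mu(1+(h')^2)^{3/2}g(h)$. The new factor is at least $1$, is bounded when the slope is, and has the same value at points of equal slope. Therefore Lemma~\ref{L3}, Theorem~\ref{T2}(a), Corollary~\ref{C3}, Lemma~\ref{L5}, and Proposition~\ref{PM} hold with the same proofs. The voltages admitting a stationary state thus form a bounded interval, and there is a maximal state for each of them. The proof of Theorem~\ref{T2}(b) does not carry over, so we make no claim about the endpoint or about a second state for this model.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Am} H.~Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. 18 (1976), 620--709.

\bibitem{Bl} W.~Blaschke, \emph{Kreis und Kugel}, Veit, Leipzig, 1916.

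\bibitem{ELW14} J.~Escher, Ph.~Lauren\c{c}ot, and Ch.~Walker, \emph{A parabolic free boundary problem modeling electrostatic MEMS}, Arch. Ration. Mech. Anal. 211 (2014), 389--417. Numbering refers to arXiv:1211.5973.

\bibitem{ELW15} J.~Escher, Ph.~Lauren\c{c}ot, and Ch.~Walker, \emph{Dynamics of a free boundary problem with curvature modeling electrostatic MEMS}, Trans. Amer. Math. Soc. 367 (2015), 5693--5719.

\bibitem{EGG} P.~Esposito, N.~Ghoussoub, and Y.~Guo, \emph{Mathematical Analysis of Partial Differential Equations Modeling Electrostatic MEMS}, Courant Lecture Notes in Mathematics 20, Amer. Math. Soc., 2010.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{LW13} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{A stationary free boundary problem modeling electrostatic MEMS}, Arch. Ration. Mech. Anal. 207 (2013), 139--158.

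\bibitem{LW16} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{A variational approach to a stationary free boundary problem modeling MEMS}, ESAIM Control Optim. Calc. Var. 22 (2016), 417--438.

\bibitem{LW17} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{Some singular equations modeling MEMS}, Bull. Amer. Math. Soc. 54 (2017), 437--479.

\bibitem{LW18} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{Touchdown is the only finite time singularity in a three-dimensional MEMS model}, arXiv:1807.09017.

\bibitem{LW22} Ph.~Lauren\c{c}ot and Ch.~Walker, \emph{Stationary states to a free boundary transmission problem for an electrostatically actuated plate}, arXiv preprint, February 2022.

\bibitem{LS} J.~Leray and J.~Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. 51 (1934), 45--78.

\bibitem{Pe} J.~A.~Pelesko, \emph{Mathematical modeling of electrostatic MEMS with tailored dielectric properties}, SIAM J. Appl. Math. 62 (2002), 888--908.

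\bibitem{Se} J.~Serrin, \emph{Uniqueness theorems for two free boundary problems}, Amer. J. Math. 74 (1952), 492--506.

\end{thebibliography}

\end{document}
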